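\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsthm,amssymb,amsmath,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{rem}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ang}[1]{\langle#1\rangle}

\title{The Sobolev Wavefront Set of the Causal Propagator\\ from the Energy Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K_G$ be the causal propagator of the Klein-Gordon operator on a
four-dimensional globally hyperbolic spacetime of class $C^\tau$, and let $C$
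be the set of pairs of covectors lying on a common null bicharacteristic.
Sanchez Sanchez and Schrohe proved that $WF'^s(K_G)\subset C$ for $s<\tau-2$
when $\tau>2$, with equality for $-\frac12\le s<\tau-2$ when $\tau>4$.

We give a short proof whose tools are the energy inequality, integration by
parts and Plancherel's theorem. It yields the stronger statement
$$WF'^s(K_G)=C,\qquad -\tfrac12\le s<\tau-\tfrac32,$$
for every $\tau\ge2$, including $C^{1,1}$ metrics, and it shows that
$K_G\in H^s_{loc}$ for $s<-\frac12$.
\end{abstract}

\tableofcontents

\section{Introduction}

In algebraic quantum field theory, the commutator of a free scalar field is
given by the causal propagator $G$ of the Klein-Gordon operator. The conditions
that select physical states are modelled on the singularities of its kernel
$K_G$. This is true of the microlocal spectrum condition \cite{rad}, and also of
its Sobolev version \cite{JS}, which is the one suited to metrics of finite
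regularity \cite{ground}. In both, the singularities are described by the set
\begin{equation}\label{C}
C=\{(x,\xi,y,\eta)\in T^*(M\times M);\ \xi,\eta\text{ nonzero and null},\
(x,\xi)\sim(y,\eta)\}.
\end{equation}
Here $(x,\xi)\sim(y,\eta)$ means that the two covectors lie on one null
bicharacteristic: the null geodesic with cotangent vector $\eta$ at $y$ has
cotangent vector $\xi$ at $x$.

For a globally hyperbolic spacetime of dimension four, Sanchez Sanchez and
Schrohe \cite[Theorems 5.1 and 5.2]{SS} proved that, for $\tau>2$,
\begin{align}
&WF'^{\tau-2-\epsilon}(K_G)\subset C
 &&\text{if } g\in C^\tau,\ \epsilon>0,\label{old1}\\
&C\subset WF'^{-\frac12}(K_G)\subset WF'^{\tau-\epsilon}(K_G)\subset C
 &&\text{if } g\in C^{\tau+2},\ 0<\epsilon<\tau+\tfrac12.\label{old2}
\end{align}
They gained a further half derivative for ultrastatic spacetimes with compact
Cauchy surface. Their proof, the only one we know of, uses pseudodifferential
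operators with non-smooth symbols and Taylor's theorem on propagation of
singularities for such operators \cite{tools}; see \cite{smith2,roz} for
refinements of that theorem. For the first inclusion in \eqref{old2} they
deform the spacetime to a smooth one, following \cite{FNW}, and apply the
Fourier integral operator theory of \cite{DH}.

The proof given here needs none of these tools. We apply $G$ to wave packets of
frequency $\lambda$ whose diameter $\ell$ is slightly larger than the
wavelength. Mollifying the coefficients at the same scale changes the result by
$O(\ell^{\tau+1/2})$. For the mollified equation, one commutator computation
with differential operators shows that the solution stays on its
bicharacteristic. The Sobolev norms of $K_G$ are then found by integrating the
squared norms of these solutions over all packets. Both inclusions come from
this integral, and points at which one covector vanishes need no separate
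argument.

The ingredients have a long history. Solutions concentrated on a ray are the
subject of the Gaussian beam method \cite{ralston}. Describing wavefront sets by
wave packets goes back to C\'ordoba and Fefferman \cite{CF}; see \cite{KKI} for
the Sobolev case. Smoothing the coefficients at a scale tied to the frequency
is the basic device of \cite{bony,tools}, and Smith \cite{smith1,smith2}
combined it with wave packets for $C^{1,1}$ wave equations. The idea of
controlling a packet by energy estimates for its moments in position and
frequency is taken from Koch and Tataru \cite{KT}; see also \cite{MMT}. We carry
it out directly for the second order operator, with packets small enough to
exploit the full regularity of the metric.

With the convention that $C^2$ stands for $C^{1,1}$, our results are the
following.

\begin{thm}[Theorem \ref{upper}]
On a four-dimensional globally hyperbolic spacetime of class $C^\tau$,
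$\tau\ge2$, we have $WF'^s(K_G)\subset C$ for all $s<\tau-\frac32$.
\end{thm}

\begin{thm}[Theorem \ref{lower}]
Under the same hypotheses, $C\subset WF'^{-\frac12}(K_G)$, and
$K_G\in H^s_{loc}(M\times M)$ for all $s<-\frac12$.
\end{thm}

The first theorem contains \eqref{old1}. The two together, applied with
$\tau+2$ in place of $\tau$, contain \eqref{old2}. We do not claim that the
exponent $\tau-\frac32$ is optimal.

\subsection{The Smooth Setting}\label{smooth}

For smooth metrics, $WF'(K_G)=C$ is a theorem of Duistermaat and H\"ormander
\cite{DH}. We do not use it. From the smooth theory we need only solvability
\cite[Corollary 3.4.3]{BGP}: if $L$ is the wave operator of a smooth globally
hyperbolic metric plus smooth lower order terms, and $F$ is a test function,
then there are unique smooth functions $u^\pm$ with
$$Lu^\pm=F,\qquad \supp u^\pm\subset J^\pm(\supp F).$$

\section{The Non-smooth Setting}

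From now on $M$ is a smooth four-manifold and $g$ is a globally hyperbolic
metric of signature $(+,-,-,-)$ which is locally of class $C^\tau$, $\tau\ge2$.
For integer $\tau$ we require only $C^{\tau-1,1}$. As in \cite{green,SS}, we
write $M=\R\times\Sigma$, where the first coordinate $t$ has timelike gradient
and its level sets are Cauchy surfaces. Thus every inextendible null geodesic
can be parametrised by $t\in\R$, and the causal future or past of a compact set
meets each slab $\{t_-\le t\le t_+\}$ in a compact set.

The Klein-Gordon operator is $P=\square_g+m^2$. In coordinates,
$$\omega P=\partial_\mu a^{\mu\nu}\partial_\nu+m^2\omega,\qquad
\omega=\sqrt{|g|},\quad a^{\mu\nu}=\omega g^{\mu\nu}.$$
Greek indices run from $0$ to $3$ and Latin ones from $1$ to $3$. The Green
operators $G^\pm:H^1_{comp}(M)\to H^2_{loc}(M)$ are those of
\cite[Theorem 5.8]{green} and \cite[Section 2]{SS}. We use only that
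$$PG^\pm f=f,\qquad \supp G^\pm f\subset J^\pm(\supp f).$$
Let $\ang{u,v}=\int_M uv\,d\mathrm{vol}_g$. The causal propagator is
$G=G^+-G^-$, and its kernel is defined by $K_G(u\otimes v)=\ang{Gv,u}$. The
supports of $G^+f$ and $G^-\varphi$ have compact intersection, so
\begin{equation}\label{adjoint}
\ang{G^+f,\varphi}=\ang{G^+f,PG^-\varphi}=\ang{f,G^-\varphi}.
\end{equation}
In particular $K_G$ is antisymmetric.

We write $\|u(t)\|$ for the $L^2$ norm on the slice at time $t$, and put
$$\|u\|_t=\|u(t)\|+\|du(t)\|,$$
where $du$ is the spacetime differential. Norms refer to a fixed smooth
Riemannian metric, the Euclidean one on $\R^4$. The next lemma is classical; its
proof is recalled in the Appendix.

\begin{Lemma}[Energy inequality]\label{energy}
Let $L$ be $\square_g$ plus real lower order terms with bounded coefficients.
Let $u\in H^2$ have compact support in the closed slab $\{t_-\le t\le t_+\}$.
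Then for $t_0,t_1\in[t_-,t_+]$,
$$\|u\|_{t_1}\lesssim\|u\|_{t_0}+\Big|\int_{t_0}^{t_1}\|Lu(t)\|\,dt\Big|.$$
The constant depends only on $t_+-t_-$ and on bounds, over $\supp u$, for $g$,
$g^{-1}$, $\partial g$, $1/g^{-1}(dt,dt)$ and the lower order coefficients.
\end{Lemma}

\section{Wave Packets for Non-smooth Coefficients}

Fix $0<\delta<\frac12$. For large $\lambda$ put
\begin{equation}\label{scales}
\ell=\lambda^{\delta-1},\qquad\rho=\lambda^{-\delta},\qquad\text{so that}\qquad
\lambda\ell=\rho^{-1},\quad\lambda\ell^2=\ell/\rho\to0 .
\end{equation}
Implicit constants never depend on $\lambda$. The letter $N$ denotes an
arbitrarily large integer, so that $O(\rho^N)$ is smaller than any given power
of $\lambda^{-1}$.

\subsection{Microlocal Sobolev Regularity}

Let $\cF u(\zeta)=\int e^{-iz\cdot\zeta}u(z)\,dz$. By definition,
$(z_*,\zeta_*)\notin WF^s(k)$ if $\ang{\zeta}^s\cF(\varphi k)$ is square
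integrable on a conic neighbourhood of $\zeta_*$ for some test function
$\varphi$ with $\varphi(z_*)\ne0$. After shrinking the cone, the same then holds
for all $\varphi$ supported close enough to $z_*$. The set $WF^s(k)$ does not
depend on the coordinates, and it is empty exactly when $k\in H^s_{loc}$; see
\cite[Appendix B]{JS}. For kernels, $WF'^s$ is obtained from $WF^s$ by changing
the sign of the second covector.

Fix a point $(x_*,\xi_*,y_*,\eta_*)\in T^*(M\times M)\setminus0$ and charts near
$x_*$ and $y_*$. Let $\psi$ and $\chi$ be real cutoffs in these charts, equal to
$1$ near $x_*$ and $y_*$ respectively. Choose $0\le\phi\in\cD(\R^4)$, supported
in the open unit ball, with $\|\phi\|_{L^2}=1$. Set
\begin{equation}\label{f}
f_{y,\eta}(z)=\ell^{-2}\phi\Big(\frac{z-y}{\ell}\Big)\chi(z)e^{iz\cdot\eta}.
\end{equation}
For a bounded neighbourhood $B\subset\R^8$ of $(\xi_*,\eta_*)$ define
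$$Q_\lambda(B)=\int_{\lambda B}\int_{\R^4}
|\cF(\psi\omega\,Gf_{y,\eta})(\xi)|^2\,dy\,d\xi\,d\eta .$$

\begin{Lemma}\label{criterion}
{\rm(a)} If $Q_\lambda(B)\lesssim\lambda^{-2\sigma}$ for some $\psi$, $\chi$,
$B$ and all large $\lambda$, then $(x_*,\xi_*,y_*,\eta_*)\notin WF'^s(K_G)$ for
every $s<\sigma$.

{\rm(b)} If $(x_*,\xi_*,y_*,\eta_*)\notin WF'^s(K_G)$, then there is a $B$ such
that $\int_1^\infty\lambda^{2s-1}Q_\lambda(B)\,d\lambda<\infty$ for all $\psi$
and $\chi$ with sufficiently small supports.
\end{Lemma}

\begin{proof}
The function $\tilde k(\xi,\eta)=\cF((\psi\otimes\chi)K_G)(\xi,-\eta)$ has
polynomial growth. Put $R(A)=\int_A|\tilde k|^2$ for $A\subset\R^8$. Fourier
inversion for $\phi$ gives
$$\cF(\psi\omega\,Gf_{y,\eta})(\xi)=(2\pi)^{-4}\ell^2\int e^{-iy\cdot\theta}
\,\cF\phi(\ell\theta)\,\tilde k(\xi,\eta+\theta)\,d\theta .$$
By Plancherel's theorem in $y$,
$$Q_\lambda(B)=\int R\big(\lambda B+(0,\theta)\big)\,d\nu(\theta),\qquad
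d\nu=(2\pi)^{-4}\ell^4|\cF\phi(\ell\theta)|^2d\theta .$$
Here $\nu$ is a probability measure. Since $\lambda\ell=\lambda^\delta$, all its
moments over $\{|\theta|>\epsilon\lambda\}$ are $O(\rho^N)$ for fixed
$\epsilon>0$. Hence, for balls $B'\subsetneq B$ centred at $(\xi_*,\eta_*)$ and
large $\lambda$,
$$R(\lambda B')\le2Q_\lambda(B),\qquad
Q_\lambda(B')\le R(\lambda B)+O(\rho^N).$$
We may assume $0\notin\overline B$. Then
$\int_1^\infty\lambda^{2s-1}R(\lambda B)\,d\lambda$ is the integral of
$|\tilde k(\zeta)|^2$ against the weight
$\int_1^\infty\lambda^{2s-1}1_{\lambda B}(\zeta)\,d\lambda$. This weight vanishes
outside the cone over $B$ and is $\lesssim\ang\zeta^{2s}$. It is
$\gtrsim\ang\zeta^{2s}$ for large $\zeta$ in the cone over any smaller
concentric ball. Both assertions follow.
\end{proof}

\subsection{Smoothing of the Coefficients}\label{tube}

For the rest of this section and the next, assume $\eta_*\ne0$. If $\eta_*$ is
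null, let $(\gamma(t),\pi_*(t))$ be the null bicharacteristic through
$(y_*,\eta_*)$. Otherwise let $\gamma$ be the $t$-line through $y_*$. Choose
$I=[t_-,t_+]$ with $t(x_*)$ and $t(y_*)$ in its interior. The cutoffs $\psi$ and
$\chi$ will be supported in $\{t_-<t<t_+\}$.

We first cover $\gamma(I)$ by a single chart. Give $\Sigma$ a smooth Riemannian
metric and let $r>0$ be small. Take a smooth curve $\sigma(t)$ at distance less
than $r$ from the spatial component of $\gamma(t)$, and a smooth orthonormal
frame $e_j(t)$ along it. Then
$$z=(t,z')\mapsto\big(t,\exp_{\sigma(t)}(z^je_j(t))\big)$$
defines smooth coordinates for $t$ near $I$ and $|z'|<4r$, in which $\gamma$
lies in $\{|z'|<r\}$. Let $T=I\times\{|z'|\le3r\}$. We use this chart near
$y_*$. If $x_*\in\gamma$, we use it near $x_*$ too, and require
$\supp\psi\subset\{|z'|<2r\}$. If $x_*\notin\gamma$, we take $r$ and $\supp\psi$
so small that $\supp\psi\cap T=\emptyset$.

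Extend $a$ and $\omega$ from $T$ to $\R^4$ by composing them with a smooth map
from $\R^4$ into a compact subset of the chart which has bounded derivatives and
is the identity on $T$. Let $a_\ell$ and $\omega_\ell$ be their mollifications
at scale $\ell$, using a real Schwartz kernel with integral one and vanishing
higher moments. By Taylor's formula,
\begin{equation}\label{approx}
\|a-a_\ell\|_\infty+\|\omega-\omega_\ell\|_\infty\lesssim\ell^\tau,\qquad
\|\partial a-\partial a_\ell\|_\infty\lesssim\ell .
\end{equation}
Put
$$L_\ell=\partial_\mu a_\ell^{\mu\nu}\partial_\nu+m^2\omega_\ell,\qquad
p_\ell(z,\zeta)=a_\ell^{\mu\nu}(z)\zeta_\mu\zeta_\nu .$$
For small $\ell$, the matrix $a_\ell$ is the inverse of a Lorentzian metric on
$\R^4$ for which $dt$ is uniformly timelike and causal curves have uniformly
bounded speed. So the solvability result of Section \ref{smooth} applies to
$L_\ell$, and Lemma \ref{energy} holds for $L_\ell$ uniformly in $\ell$.

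From now on $(y,\eta/\lambda)$ ranges over a small neighbourhood $U$ of
$(y_*,\eta_*)$. Functions may depend on $(\lambda,y,\eta)$, and all estimates
are uniform in these parameters.

\begin{Definition}
The class $S$ consists of the smooth functions $c$ on $I\times\R^3$ with
$|\partial^\alpha c|\lesssim\ell^{-|\alpha|}$ for every $\alpha$. A
\emph{packet} is a function $\ell^{-2}c(z)e^{iz\cdot\eta}$, where $c\in S$ is
supported in $\{|z-y|\le\ell\}$.
\end{Definition}

The class $S$ is an algebra. It is preserved by $\ell\partial_\mu$, by taking
reciprocals of functions bounded away from zero, and by composition with maps
whose first derivatives lie in $S$. Because $\tau\ge2$,
\begin{equation}\label{twoder}
\omega_\ell,\ a_\ell,\ \partial a_\ell,\ \partial^2a_\ell\in S .
\end{equation}
The functions $f_{y,\eta}$ and $\omega_\ell f_{y,\eta}$ are packets. A packet
$F$ is supported in a time interval of length $2\ell$, so
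\begin{equation}\label{L1L2}
\|F\|_{L^2}\lesssim1,\qquad\int_I\|F(t)\|\,dt\lesssim\ell^{1/2}.
\end{equation}

\subsection{Propagation of Wave Packets}

In this subsection $\eta_*$ is null, and we abbreviate $a_\ell$ to $a$. Let
$(q(t),\pi(t))\in\R^3\times\R^4$ solve Hamilton's equations for $p_\ell$ with
$t$ as parameter:
\begin{equation}\label{hamilton}
\dot q^j=\frac{a^{j\nu}\pi_\nu}{a^{0\nu}\pi_\nu},\qquad
\dot\pi_\beta=-\frac{(\partial_\beta a^{\mu\nu})\pi_\mu\pi_\nu}{2a^{0\nu}\pi_\nu},
\qquad q(y^0)=y',\quad\pi(y^0)=\eta/\lambda .
\end{equation}
The coefficients are evaluated at $(t,q(t))$, and $\pi$ need not be null.

With the unsmoothed coefficients and the data $(y_*,\eta_*)$, the solution is
$(\gamma,\pi_*)$, because the factor $\omega$ drops out along null covectors. On
this curve the denominator is nonzero, since a null covector is not orthogonal
to the timelike covector $dt$. Near this curve the right-hand sides are
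uniformly Lipschitz, and they converge uniformly as $\ell\to0$ by
\eqref{approx}. By Gronwall's lemma, if $U$ is small and $\lambda$ is large,
then the solution of \eqref{hamilton} exists on $I$ and is as close as we wish
to $(\gamma,\pi_*)$. In particular $|q|<r$ and $|\pi|\gtrsim1$.

By \eqref{twoder}, the right-hand sides of \eqref{hamilton} and their first
derivatives satisfy the estimates defining $S$, in all the variables
$(t,q,\pi)$. Repeated differentiation of \eqref{hamilton} therefore shows that
$q$, $\pi$ and their first two derivatives belong to $S$. So does
$v^\mu:=\pi_\mu/|\pi|^2$, which satisfies $v^\mu\pi_\mu=1$.

With $D=-i\partial$, we measure the distance from this curve by the operators
\begin{equation}\label{XY}
X^j=\rho^{-1}\big(z^j-q^j(t)\big),\qquad
Y_\beta=\ell\big(D_\beta-\lambda\pi_\beta(t)\big)
=\ell D_\beta-\rho^{-1}\pi_\beta(t).
\end{equation}
Let $W$ denote any one of them. A \emph{word} of length $n\ge0$ is a product of
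$n$ of them. Let $\cM_n$ be the set of finite sums of operators
$$(c^\mu\partial_\mu+c)Z,\qquad c^\mu,c\in S,\quad
Z\text{ a word of length at most }n.$$
These are the operators controlled by the energies of such words.

\begin{Lemma}\label{commutator}
We have $W\cM_n\subset\cM_{n+1}$, and $[L_\ell,Z]\in\cM_n$ for every word $Z$ of
length $n$.
\end{Lemma}

\begin{proof}
Contracting the definition of $Y_\beta$ with $v^\beta$ gives
\begin{equation}\label{one}
\rho^{-1}=\ell v^\beta D_\beta-v^\beta Y_\beta\in\cM_1 .
\end{equation}
For $c\in S$ we have $[W,c]\in S$, and $[W,\partial_\mu]\in\rho^{-1}S$. Hence
$[W,\cM_0]\subset\cM_1$, which implies $W\cM_n\subset\cM_{n+1}$. Clearly also
$\cM_nW\subset\cM_{n+1}$. By the Leibniz rule for commutators, it remains to
show that $[L_\ell,W]\in\cM_1$. Since $L_\ell+A\in\cM_0$ for
$A=a^{\mu\nu}D_\mu D_\nu$, it suffices to treat $[A,W]$.

Write $\equiv$ for equality modulo $\cM_1$. By \eqref{one}, $\rho^{-1}c\equiv0$
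for $c\in S$. Therefore
$\ell D_\mu D_\nu=D_\mu(Y_\nu+\rho^{-1}\pi_\nu)\equiv\rho^{-1}\pi_\nu D_\mu$.
The left side is symmetric in $\mu$ and $\nu$, so
\begin{equation}\label{swap}
\ell D_\mu D_\nu\equiv\rho^{-1}\pi_\nu D_\mu\equiv\rho^{-1}\pi_\mu D_\nu .
\end{equation}
Direct computation gives
\begin{align*}
[A,X^j]&=-2i\rho^{-1}(a^{j\mu}-\dot q^ja^{0\mu})D_\mu+\rho^{-1}a^{00}\ddot q^j,\\
[A,Y_\beta]&=i\ell(\partial_\beta a^{\mu\nu})D_\mu D_\nu
+2i\rho^{-1}\dot\pi_\beta a^{0\mu}D_\mu+\rho^{-1}a^{00}\ddot\pi_\beta .
\end{align*}
Thus $[A,W]\equiv\rho^{-1}b^\mu D_\mu$, where, respectively,
$$b^\mu=-2i(a^{j\mu}-\dot q^ja^{0\mu})\qquad\text{or}\qquad
b^\mu=i\big((\partial_\beta a^{\mu\nu})\pi_\nu+2\dot\pi_\beta a^{0\mu}\big).$$
Hamilton's equations \eqref{hamilton} say precisely that $b^\mu\pi_\mu=0$ at
$z'=q(t)$. By \eqref{twoder}, $b^\mu$ and $\partial_jb^\mu$ lie in $S$. Hence
$\rho^{-1}b^\mu\pi_\mu=c_jX^j$ with
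$$c_j(t,z')=\int_0^1(\pi_\mu\partial_jb^\mu)
\big(t,q(t)+\theta(z'-q(t))\big)\,d\theta\in S .$$
Using $v^\nu\pi_\nu=1$ and \eqref{swap}, we conclude that
$$[A,W]\equiv\rho^{-1}b^\mu v^\nu\pi_\nu D_\mu
\equiv\rho^{-1}b^\mu\pi_\mu v^\nu D_\nu=c_jv^\nu X^jD_\nu\equiv0 .\qedhere$$
\end{proof}

\begin{Proposition}\label{beam}
Let $F$ be a packet, and let $u$ be either of the solutions $u^\pm$ of
$L_\ell u^\pm=F$ from Section \ref{smooth}. Fix $d>0$.
\begin{enumerate}
\item[\rm(a)] For every word $Z$ and all $t\in I$, we have
$\|Zu\|_t+\lambda\|Zu(t)\|\lesssim\ell^{1/2}$.
\item[\rm(b)] The $H^1$ norm of $u$ on $\{t\in I,\ |z'-q(t)|>d\}$ is $O(\rho^N)$.
\item[\rm(c)] Let $c\in S$ be supported in a fixed compact subset of
$\{t_-<t<t_+\}$. Uniformly for all $\xi$ such that $|\xi/\lambda-\pi(t)|\ge d$
on $\supp c$, we have $|\cF(cu)(\xi)|\lesssim\rho^N\ang{\xi/\lambda}^{-N}$.
\end{enumerate}
\end{Proposition}

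\begin{proof}
(a) On the ball $|z-y|\le\ell$, the functions $X^j$ and
$\rho^{-1}(\pi(y^0)-\pi(t))$ satisfy the estimates defining $S$, because
$\ell\le\rho$. Moreover
$$e^{-iz\cdot\eta}\,Y_\beta\,e^{iz\cdot\eta}
=\ell D_\beta+\rho^{-1}\big(\pi_\beta(y^0)-\pi_\beta(t)\big).$$
So each $W$ maps packets to packets, and \eqref{L1L2} holds for $ZF$.

Take $u=u^+$; the other case is symmetric. This function is smooth, has compact
support in $I\times\R^3$, and vanishes near $t=t_-$. Let $E_n(t)$ be the sum of
$\|Zu\|_t$ over all words of length at most $n$. We have
$L_\ell Zu=ZF+[L_\ell,Z]u$, so Lemmas \ref{energy} and \ref{commutator} give
$$E_n(t)\lesssim\ell^{1/2}+\int_{t_-}^tE_n(t')\,dt' .$$
By Gronwall's lemma, $E_n(t)\lesssim\ell^{1/2}$.

Dividing \eqref{one} by $\ell$ gives
$\lambda=v^\beta D_\beta-\lambda\rho\,v^\beta Y_\beta$. Hence
$$\lambda\|Zu(t)\|\lesssim\ell^{1/2}+\rho\sum_\beta\lambda\|Y_\beta Zu(t)\| .$$
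Iterating $n\ge1/\delta$ times, we obtain
$\lambda\|Zu(t)\|\lesssim\ell^{1/2}(1+\lambda\rho^n)\lesssim\ell^{1/2}$.

(b) The operators $|X|^{2N}$ and $|X|^{2N}\partial_\mu$ belong to $\cM_{2N}$,
and $|X|\ge d/\rho$ on the set in question. Apply (a).

(c) Put $b^\mu=(\xi_\mu/\lambda-\pi_\mu)/|\xi/\lambda-\pi|^2$. On $\supp c$, the
functions $\ang{\xi/\lambda}b^\mu$ satisfy the estimates defining $S$, uniformly
in $\xi$. For smooth $h$ supported in $\supp c$, integration by parts gives
$$\int e^{-iz\cdot\xi}h\,dz=\rho\int e^{-iz\cdot\xi}\,Y_\mu(b^\mu h)\,dz .$$
Apply this $N$ times, starting from $h=cu$, and move the $Y_\mu$ to the right
using $[Y_\mu,S]\subset S$. The resulting integrand is
$\rho^N\ang{\xi/\lambda}^{-N}$ times a finite sum of terms $Zu$ with bounded
coefficients supported in $\supp c$. Now use (a).
\end{proof}

\section{The Action of $G$ on Wave Packets}

Write $f=f_{y,\eta}$. When $\eta_*$ is null, let $u^\pm$ be the solutions of
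$L_\ell u^\pm=\omega_\ell f$, and put $u=u^+-u^-$. Then $L_\ell u=0$, and the
estimates of Proposition \ref{beam} hold for $u$. This section contains two
results: $u$ is a good approximation to $Gf$, and $u$ is not small when $\eta$
is close to the null cone.

\begin{Lemma}\label{compare}
Let $w$ be a smooth function on $I\times\R^3$ which is supported in $T$ and
vanishes near $t=t_\mp$. Suppose that
$$\|w\|_{H^1}\lesssim\ell^{1/2},\qquad
\|L_\ell w-\omega_\ell f\|_{L^2}\lesssim\ell^{\tau+1/2}.$$
Then $\|\psi(G^\pm f-w)\|_{L^2}\lesssim\ell^{\tau+1/2}$.
\end{Lemma}

\begin{proof}
Take the upper signs. Let $\varphi\in\cD(M)$ with $\|\varphi\|_{L^2}\le1$, and
put $h=G^-(\psi\varphi)$. This function vanishes near $t=t_+$, and
Lemma \ref{energy} gives $\|h\|_t\lesssim1$ for $t\in I$. Since $w$ vanishes
near $t=t_-$, we can integrate by parts without boundary terms. Using
\eqref{approx} and \eqref{L1L2}, we find
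\begin{align*}
\ang{\psi\varphi,w}=\ang{Ph,w}
&=\int_T(-a^{\mu\nu}\partial_\mu h\,\partial_\nu w+m^2\omega hw)\,dz\\
&=\int_Th\,L_\ell w\,dz+O(\ell^{\tau+1/2})
=\ang{h,f}+O(\ell^{\tau+1/2}).
\end{align*}
By \eqref{adjoint}, $\ang{h,f}=\ang{\psi\varphi,G^+f}$. Take the supremum over
$\varphi$.
\end{proof}

\begin{Proposition}\label{Gf}
If $\eta_*$ is null and $x_*\in\gamma$, then
$$\|\psi\omega\,Gf-\psi\omega_\ell u\|_{L^2}\lesssim\ell^{\tau+1/2}.$$
In all other cases $\|\psi\omega\,Gf\|_{L^2}\lesssim\ell^{\tau+1/2}$.
\end{Proposition}

\begin{proof}
Suppose that $\eta_*$ is null. Let $\kappa(z')$ be a cutoff supported in
$\{|z'|<3r\}$ and equal to $1$ for $|z'|\le2r$. Then
$L_\ell(\kappa u^\pm)-\omega_\ell f=[L_\ell,\kappa]u^\pm$, which is $O(\rho^N)$
in $L^2$ by Proposition \ref{beam}(b). Together with Proposition \ref{beam}(a),
this shows that Lemma \ref{compare} applies to $w=\kappa u^\pm$. Hence
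$\|\psi(Gf-\kappa u)\|_{L^2}\lesssim\ell^{\tau+1/2}$. If $x_*\notin\gamma$, then
$\psi\kappa=0$. If $x_*\in\gamma$, then $\psi\kappa=\psi$, and \eqref{approx}
allows us to replace $\omega u$ by $\omega_\ell u$.

Suppose that $\eta_*$ is not null. For small $U$ and large $\lambda$, the
function $p_\ell(z,\eta/\lambda)$ is bounded away from zero on $|z-y|\le\ell$.
So for any packet $F$, the function $w_0=-F/p_\ell(z,\eta/\lambda)$ is a packet.
The Leibniz rule gives
$$\lambda^{-2}L_\ell w_0=F-\rho F_1$$
with another packet $F_1$, because each derivative that does not fall on
$e^{iz\cdot\eta}$ contributes at most $\ell^{-1}=\rho\lambda$ in place of
$\lambda$. Start from $F=\omega_\ell f$ and repeat the step with $F_1$, and so
on. We obtain packets $w_j$ such that $w=\lambda^{-2}\sum_{j<N}\rho^jw_j$
satisfies
$$\|L_\ell w-\omega_\ell f\|_{L^2}\lesssim\rho^N,\qquad
\|w\|_{H^1}\lesssim\lambda^{-1}\le\ell^{1/2}.$$
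Lemma \ref{compare} applies to this $w$ with both signs. Subtracting the two
estimates proves the claim.
\end{proof}

\begin{Lemma}\label{size}
Let $\eta_*$ be null, and let $U$ be so small that $\chi=1$ on $|z-y|\le\ell$.
There is an $\epsilon>0$ such that, for large $\lambda$,
$$|p_\ell(y,\eta/\lambda)|\le\epsilon\rho\quad\text{implies}\quad
\lambda\|u(t)\|\gtrsim\ell^{1/2}\ \text{ for all }t\in I .$$
\end{Lemma}

\begin{proof}
Let $t_0=y^0+\ell$ and $e(z)=e^{-iz\cdot\eta}$. Green's formula gives
\begin{equation}\label{greenf}
\int_{t=t_0}a_\ell^{0\nu}(e\,\partial_\nu u^+-u^+\partial_\nu e)\,dz'
=\int e\,\omega_\ell f\,dz-\int_{t\le t_0}u^+L_\ell e\,dz .
\end{equation}
By \eqref{f}, the first integral on the right is real and $\gtrsim\ell^2$.

By finite speed of propagation, the part of $\supp u^+$ with $t\le t_0$ lies
within distance $O(\ell)$ of $y$. On this set
$$|L_\ell e|\lesssim\lambda^2(\epsilon\rho+\ell)
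=(\epsilon+\lambda\ell^2)\lambda/\ell .$$
By Proposition \ref{beam}(a) and the Cauchy-Schwarz inequality, the $L^1$ norm
of $u^+$ on this set is
$\lesssim\ell\cdot\ell^{3/2}\cdot\ell^{1/2}\lambda^{-1}$. So the last integral
in \eqref{greenf} is $O((\epsilon+\lambda\ell^2)\ell^2)$. If $\epsilon$ is small
and $\lambda$ is large, the left side of \eqref{greenf} therefore has modulus
$\gtrsim\ell^2$. Since $u=u^+$ near $t=t_0$, the Cauchy-Schwarz inequality yields
\begin{equation}\label{atzero}
\|du(t_0)\|+\lambda\|u(t_0)\|\gtrsim\ell^{1/2}.
\end{equation}

Now $D_\mu u=\lambda\pi_\mu u+\lambda\rho Y_\mu u$, so
Proposition \ref{beam}(a) gives
\begin{equation}\label{equiv}
\|du(t)\|=\lambda|\pi(t)|\,\|u(t)\|+O(\rho\ell^{1/2}),\qquad t\in I .
\end{equation}
By \eqref{atzero} and \eqref{equiv}, $\|u\|_{t_0}\gtrsim\ell^{1/2}$. As
$L_\ell u=0$, Lemma \ref{energy} gives $\|u\|_t\gtrsim\|u\|_{t_0}$ for every
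$t\in I$. A second use of \eqref{equiv} completes the proof.
\end{proof}

\section{Proof of the Main Theorems}

\begin{Theorem}\label{upper}
Let $(M,g)$ be a four-dimensional globally hyperbolic spacetime of class
$C^\tau$, $\tau\ge2$, and let $C$ be the set in Eq.~\eqref{C}. Then
$$WF'^s(K_G)\subset C\qquad\text{for all }s<\tau-\tfrac32 .$$
\end{Theorem}

\begin{Theorem}\label{lower}
Under the same hypotheses, $C\subset WF'^{-\frac12}(K_G)$, and
$K_G\in H^s_{loc}(M\times M)$ for all $s<-\frac12$. Consequently
$$WF'^s(K_G)=C\qquad\text{for }-\tfrac12\le s<\tau-\tfrac32 .$$
\end{Theorem}

Since $K_G$ is antisymmetric, $WF'^s(K_G)$ is invariant under
$(x,\xi,y,\eta)\mapsto(y,-\eta,x,-\xi)$, and so is $C$. It therefore suffices to
examine points $(x_*,\xi_*,y_*,\eta_*)$ with $\eta_*\neq0$; the covector $\xi_*$
may vanish. With $t_*=t(x_*)$, such a point belongs to $C$ if and only if
$$\eta_*\text{ is null},\qquad x_*\in\gamma,\qquad\xi_*=\pi_*(t_*).$$
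We take $B=B_1\times B_2$, where $B_1$ and $B_2$ are balls centred at $\xi_*$
and $\eta_*$. If $B_2$ and $\supp\chi$ are small enough, then the pairs
$(y,\eta)$ contributing to $Q_\lambda(B)$ satisfy $(y,\eta/\lambda)\in U$. They
form a set of measure $O(\lambda^4)$.

\subsection{Proof of Theorem \ref{upper}}

Let $(x_*,\xi_*,y_*,\eta_*)\notin C$. We claim that, for suitable $\psi$, $B_1$
and $U$,
\begin{equation}\label{small}
\|\cF(\psi\omega\,Gf_{y,\eta})\|_{L^2(\lambda B_1)}\lesssim\ell^{\tau+1/2}.
\end{equation}
If $\eta_*$ is not null, or if $x_*\notin\gamma$, this follows from
Proposition \ref{Gf} and Plancherel's theorem. In the remaining case,
$\xi_*\ne\pi_*(t_*)$. Choose $\supp\psi$, $B_1$ and $U$ so small that $\pi(t)$
stays at a fixed positive distance from $B_1$ on $\supp\psi$. By
Proposition \ref{beam}(c), $\cF(\psi\omega_\ell u)=O(\rho^N)$ on $\lambda B_1$.
So \eqref{small} again follows from Proposition \ref{Gf}.

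Squaring \eqref{small} and integrating over $(y,\eta)$ gives
$$Q_\lambda(B)\lesssim\lambda^4\ell^{2\tau+1}=\lambda^{-2\sigma},\qquad
\sigma=\tau-\tfrac32-\delta\big(\tau+\tfrac12\big).$$
By Lemma \ref{criterion}(a), the point is not in $WF'^s(K_G)$ for $s<\sigma$.
Since $\delta>0$ is arbitrarily small, the theorem follows.\qed

\subsection{Proof of Theorem \ref{lower}}

By \eqref{scales} and $\tau\ge2$, we have
\begin{equation}\label{negl}
\ell^{\tau+1/2}=o(\ell^{1/2}\lambda^{-1}).
\end{equation}
At every point with $\eta_*\ne0$, Propositions \ref{beam}(a) and \ref{Gf}
therefore give $\|\psi\omega\,Gf\|_{L^2}\lesssim\ell^{1/2}\lambda^{-1}$. Hence
$Q_\lambda(B)\lesssim\lambda^2\ell=\lambda^{1+\delta}$. By
Lemma \ref{criterion}(a), $WF'^s(K_G)$ is empty for $s<-\frac12$, which is the
assertion on global regularity.

Now let $(x_*,\xi_*,y_*,\eta_*)\in C$, and let $B=B_1\times B_2$ be arbitrary.
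We show that $Q_\lambda(B)\gtrsim\lambda$ for large $\lambda$, whenever $\psi$
and $\chi$ have small supports. Then
$\int_1^\infty\lambda^{-2}Q_\lambda(B)\,d\lambda=\infty$, and
Lemma \ref{criterion}(b) shows that the point lies in $WF'^{-\frac12}(K_G)$.

Let $\supp\psi$ be so small that, on it, $\pi_*(t)$ stays in a compact subset of
the open ball $B_1$. Then choose $U\subset\R^4\times B_2$ so small that, for
large $\lambda$, Lemma \ref{size} applies and the following hold:
\begin{enumerate}
\item[(i)] on $\supp\psi$, the covector $\pi(t)$ stays at a fixed positive
distance from the complement of $B_1$;
\item[(ii)] $\psi(t,z')=1$ for $|t-t_*|\le d$ and $|z'-q(t)|\le d$, with a fixed
$d>0$.
\end{enumerate}
Suppose that $(y,\eta/\lambda)\in U$ and
$|p_\ell(y,\eta/\lambda)|\le\epsilon\rho$. By (ii), Lemma \ref{size} and
Proposition \ref{beam}(b), we have
$\|\psi\omega_\ell u\|_{L^2}\gtrsim\ell^{1/2}\lambda^{-1}$. By (i) and
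Proposition \ref{beam}(c), the $L^2$ norm of $\cF(\psi\omega_\ell u)$ outside
$\lambda B_1$ is $O(\rho^N)$. With Proposition \ref{Gf} and \eqref{negl}, it
follows that
\begin{equation}\label{large}
\|\cF(\psi\omega\,Gf_{y,\eta})\|_{L^2(\lambda B_1)}^2\gtrsim\ell\lambda^{-2}.
\end{equation}

It remains to measure the set of these $(y,\eta)$. At $(y_*,\eta_*)$ the
function $a^{\mu\nu}(y)\zeta_\mu\zeta_\nu$ vanishes, and its
$\zeta_0$-derivative does not. So for $(y,\zeta_1,\zeta_2,\zeta_3)$ in a fixed
open set and for large $\lambda$, the function $\zeta_0\mapsto p_\ell(y,\zeta)$
has a zero in a fixed compact subset of $U$. Its derivative is bounded, so
$|p_\ell|\le\epsilon\rho$ on an interval of length $\gtrsim\rho$ around this
zero. Thus \eqref{large} holds on a set of $(y,\eta)$ of measure
$\gtrsim\rho\lambda^4$, and
$$Q_\lambda(B)\gtrsim\rho\lambda^4\cdot\ell\lambda^{-2}=\lambda .$$
This proves $C\subset WF'^{-\frac12}(K_G)$. The last assertion of the theorem
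follows from Theorem \ref{upper}, since $WF'^s$ increases with $s$.\qed

\begin{rem}
One may instead take the kernel of $G$ with respect to $d\mathrm{vol}_g$, which
in coordinates is $K_G/(\omega(x)\omega(y))$. The theorems hold for this kernel
too. In the definition of $Q_\lambda$, the function $\psi\omega\,Gf$ is then
replaced by $\psi\,G(f/\omega)$. The proofs apply with $f$ in place of
$\omega_\ell f$ and $\psi u$ in place of $\psi\omega_\ell u$.
\end{rem}

\section{Appendix}
\subsection{Proof of the Energy Inequality}

We prove Lemma \ref{energy}. We may assume that $u$ is real and, by
approximation in $H^2$, smooth. Let $V=\nabla t$, and consider the vector field
$$J=(Vu)\nabla u-\tfrac12\big(g(\nabla u,\nabla u)-u^2\big)V .$$
Let $w$ be the component of $\nabla u$ orthogonal to $V$. It is spacelike or
zero, so
$$dt(J)=\tfrac12(Vu)^2+\tfrac12g(V,V)\big(u^2-g(w,w)\big)$$
is comparable to $|du|^2+u^2$. In the divergence of $J$ the second derivatives
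of $u$ cancel except for $\square_gu$, and we get
$$\operatorname{div}J=(Vu)\,Lu+O(|du|^2+u^2),$$
with a constant involving at most one derivative of $g$. Let $E(t)$ be the flux
of $J$ through the slice at time $t$. It is comparable to $\|u\|_t^2$, and the
divergence theorem gives
$$|\dot E(t)|\lesssim E(t)+E(t)^{1/2}\|Lu(t)\| .$$
Gronwall's lemma, applied to $E^{1/2}$ in either time direction, proves the
lemma.\qed

\end{document}
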